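\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NK}{\mathcal{N}(K)}
\newcommand{\dmu}{\,d\mu}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Infinite Time Singularities of the Volume Preserving\\ Mean Curvature Flow Near Chains of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an embedded solution of the volume preserving mean curvature flow can stay smooth for all time without converging to a sphere. For all $n\geq2$ and $N\geq2$ we construct an embedded $n$-sphere in $\R^{n+1}$ whose flow exists for all time and converges to a chain of $N$ tangent round spheres. The curvature blows up in infinite time on $N-1$ catenoidal necks, while the mean curvature stays bounded. The necks shrink like $t^{-1/(n-2)}$ if $n\geq3$ and like $e^{-c\sqrt t}$ if $n=2$, and we determine the leading constants. It follows that exponential convergence to a union of balls, which is known for weak solutions in the plane, fails in every higher dimension.
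\end{abstract}

\section{Introduction}
Let $\Omega_0=\bm X_0(M^n)\subset\R^{n+1}$ be a smooth closed hypersurface. Its volume preserving mean curvature flow is the family $\Omega_t=\bm X(M^n,t)$ determined by
\begin{equation}
\frac{\partial\bm X}{\partial t}=(h-H)\bm\nu,\qquad \bm X(\cdot,0)=\bm X_0,\qquad h=\frac1{|\Omega_t|}\int_{\Omega_t}H\dmu,
\label{Flow}
\end{equation}
where $\bm\nu$ is the outer unit normal and $H$ is the sum of the principal curvatures. This is the basic member of the family of mixed volume preserving flows considered in \cite{McCoy,Hartley}. Its only closed, connected, embedded stationary solutions are round spheres. It is therefore natural to ask whether an embedded solution that never becomes singular must converge to a sphere.

Huisken \cite{Huisken} proved that uniformly convex hypersurfaces converge exponentially to spheres, and his theorem was extended to other speeds and constraints in \cite{McCoy,AW}. Escher and Simonett \cite{ES} obtained the same conclusion for hypersurfaces near a sphere, and Hartley \cite{Hartley} did so for general elliptic speeds and all mixed volume constraints.

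For arbitrary initial data one works with the weak solutions called flat flows \cite{MSS}, whose expected limits are unions of equal, possibly tangent, balls \cite{DM}. In the plane every bounded flat flow converges exponentially to such a union \cite{JMPS}. The same is true in all dimensions for the discrete scheme that defines flat flows, when the time step is fixed \cite{MPS}. In $\R^3$, convergence up to translations of the balls was shown in \cite{JN1}, and exponential convergence was shown in \cite{JMOS} under a hypothesis that rules out tangent balls. Flows in $\R^3$ that converge to one ball eventually become smooth \cite{AJJ}.

We prove that tangent balls do arise as limits of smooth connected solutions, and that the convergence can then be slower than any exponential. Let $\omega$ be the area of the unit sphere in $\R^n$, let $\beta$ be the volume of the unit ball in $\R^{n+1}$, and for $n\geq3$ let $\ell_n=\int_1^\infty(r^{2n-2}-1)^{-1/2}\,dr$. Given $N\geq 2$, fix a unit vector $\xi\in\R^{N-1}$ with positive entries and a number $\lambda>0$ such that
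\begin{equation}
\xi_{i+1}^{n-1}-2\xi_i^{n-1}+\xi_{i-1}^{n-1}=-\lambda\xi_i\quad(1\leq i\leq N-1),\qquad \xi_0=\xi_N=0.
\label{Profile}
\end{equation}
These exist by Lemma \ref{ODE}. For $N=2$ they are $\xi_1=1$ and $\lambda=2$.

\begin{theorem}
Let $n\geq2$ and $N\geq2$. There is a solution $\Omega_t=\partial D_t$, $t\in[0,\infty)$, of (\ref{Flow}), consisting of smooth embedded hypersurfaces of revolution diffeomorphic to $S^n$, with the following properties as $t\to\infty$.
\begin{enumerate}
\item[(a)] $\Omega_t$ converges to $\partial D_\infty$, where $D_\infty$ is a union of $N$ unit balls centred on the axis, each tangent to the next. The convergence is in Hausdorff distance, and it is smooth away from the points of tangency.
\item[(b)] $\Omega_t$ has $N-1$ necks, whose radii $\tau_i(t)$ satisfy
\begin{align*}
\tau_i(t)&=(\xi_i+o(1))\left(\frac{2\beta\ell_n}{(n-2)\lambda\omega\,t}\right)^{\frac1{n-2}}&&\text{if }n\geq3,\\
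\log\tau_i(t)&=-\left(\sin\frac{\pi}{2N}+o(1)\right)\sqrt{6t}&&\text{if }n=2.
\end{align*}
After dilation by $1/\tau_i$ about its centre, the $i^{th}$ neck converges smoothly to a catenoid.
\item[(c)] The second fundamental form satisfies $\max_{\Omega_t}|A|\to\infty$, but $\max_{\Omega_t}|H-n|\leq C\tau_1^{(n-2)/2}$.
\end{enumerate}
\label{Main}
\end{theorem}

To our knowledge these are the first closed embedded solutions of (\ref{Flow}) with a singularity at infinite time. They are also flat flows, so the theorem of \cite{JMPS} has no analogue in higher dimensions and tangent balls cannot be allowed in that of \cite{JMOS}; see Corollary \ref{Flat}. The solutions are found by adjusting $2N-2$ parameters, and we do not claim that they are generic. Other speeds and non-collinear clusters of balls are not treated here.

Spheres joined by small catenoids are familiar from the gluing constructions of Kapouleas \cite{Kapouleas}, and the force carried by a neck is the flux of \cite{KKS}. Necks that close in infinite time have been constructed for the unconstrained mean curvature flow in other ambient manifolds by Chen and Sun \cite{CS}, and in the Lagrangian setting by Su, Tsai and Wood \cite{STW}. As in \cite{ES,Hartley}, our starting point is the splitting of the linearised flow into neutral and stable directions. Here there are also unstable directions, and the limit is singular, so the center manifold theory of those papers does not apply. We estimate the speed $h-H$ directly, and remove the unstable directions by Wa\.zewski's topological method, as was done for other equations in \cite{Velazquez,CMM}.

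Section \ref{Sec2} collects facts about hypersurfaces of revolution, the catenoid and the system (\ref{Profile}). In Section \ref{Sec3} we describe the shape of a chain whose mean curvature is almost constant, and prove a coercivity estimate for its Jacobi operator. Section \ref{Sec4} derives the equations of motion of such a chain and proves Theorem \ref{Main}.

\section{Notation and Preliminaries}
\label{Sec2}
We write $V=h-H$ for the speed, so that $\int V\dmu=0$, and set
\[
L=\Delta+|A|^2,\qquad q(f)=\int\left(|\nabla f|^2-|A|^2f^2\right)d\mu.
\]
A subscript on $q$ indicates the domain of integration. The $L^2$ norm is written $\|f\|$, and $\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$.

Smooth closed initial data have a unique short time solution, which depends continuously on the data and can be continued, as an immersion, while $|A|$ is bounded (see \cite{Huisken,ES}). By uniqueness, rotational symmetry is preserved. Along the flow,
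\begin{equation}
\partial_t\,d\mu=HV\dmu,\qquad\partial_t\bm\nu=-\nabla V,\qquad\partial_tV=LV+\dot h,\qquad
|\Omega_t|\,\dot h=-\int(|A|^2+HV)V\dmu.
\label{Evol}
\end{equation}
The last identity comes from differentiating $\int V\dmu=0$.

Points of $\R^{n+1}$ are written $\bm x=(\bm x',z)$, with $r=|\bm x'|$ and $\bm e=(0,1)$. A hypersurface of revolution is generated by a profile curve $(r(s),z(s))$ with $r_s=\sin\alpha$ and $z_s=\cos\alpha$. We put $\sigma=\cos\alpha$. The normal is $\bm\nu=(\sigma\bm x'/r,-\sin\alpha)$, and $\nu_z$ denotes its last component. The principal curvatures are $-\alpha_s$ and, with multiplicity $n-1$, $\sigma/r$. Hence
\begin{equation}
\alpha_s=\frac{(n-1)\sigma}{r}-H,\qquad (r^{n-1}\sigma)_s=Hr^{n-1}r_s,\qquad d\mu=\omega r^{n-1}ds,
\label{Rot}
\end{equation}
and for a function $f$ of $r$,
\begin{equation}
Lf=(1-\sigma^2)f''+\left(\frac{n-1}r-H\sigma\right)f'+\left(\Big(H-\frac{(n-1)\sigma}r\Big)^2+\frac{(n-1)\sigma^2}{r^2}\right)f.
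\label{LRad}
\end{equation}
The unit catenoid $\mathcal C$ is given by $H=0$ and $\sigma=r^{1-n}$ for $r\geq1$, with its waist in $\{z=0\}$. On it $|A|^2=n(n-1)r^{-2n}$, which is integrable.

\begin{lemma}
There are $\lambda_0>0$ and a smooth positive function $\psi(r)$, $r\in[1,\infty)$, such that $L\psi=\lambda_0\psi$ on $\mathcal C$, $\int_{\mathcal C}\psi^2\dmu=1$ and $\psi+|\psi'|+|\psi''|\leq Ce^{-cr}$.
\label{Cat}
\end{lemma}

\begin{proof}
This is the well known instability of the catenoid. The Jacobi field $\langle\bm x,\bm\nu\rangle$ is positive at the waist and negative outside a compact set, so the bottom $-\lambda_0$ of the spectrum of $-L$ is negative. Since $|A|\to0$ at infinity, it lies below the essential spectrum. It is therefore a simple eigenvalue, whose positive eigenfunction decays exponentially along with its derivatives. By simplicity the eigenfunction is rotationally symmetric and even in the arc length from the waist, so it is a smooth function of $r$.
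\end{proof}

For $\eta\in\R^{N-1}$ with positive entries let $\mathcal D(\eta)_i=\eta_{i+1}^{n-1}-2\eta_i^{n-1}+\eta_{i-1}^{n-1}$, where $\eta_0=\eta_N=0$. If $|\eta|=1$, let $\mathcal D^\top(\eta)=\mathcal D(\eta)-\langle\mathcal D(\eta),\eta\rangle\eta$.

\begin{lemma}
The system (\ref{Profile}) has a solution with $|\xi|=1$, $\xi_i>0$ and $\lambda>0$. For any such solution there are $\delta_0>0$ and a compact neighbourhood $U$ of $\xi$ in the unit sphere with the following properties. On $U$ we have $\eta_i\geq\xi_i/2$ and $\langle\mathcal D(\eta),\eta\rangle\leq-\lambda/2$. A curve in the unit sphere that starts in $U$ and satisfies $|\eta'-\mathcal D^\top(\eta)|\leq\delta_0$ stays in $U$. If, in addition, it is defined on $[0,\infty)$ and $\eta'-\mathcal D^\top(\eta)\to0$, then $\eta\to\xi$.
\label{ODE}
\end{lemma}

\begin{proof}
Minimise $\sum_{i=0}^{N-1}(y_{i+1}-y_i)^2$ subject to $y_0=y_N=0$ and $\sum|y_i|^{n/(n-1)}=1$. There is a nonnegative minimiser. It satisfies $2y_i-y_{i-1}-y_{i+1}=\lambda'y_i^{1/(n-1)}$ with $\lambda'>0$, which forces $y_i>0$ for $0<i<N$. Normalising $(y_i^{1/(n-1)})$ gives $\xi$.

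The Jacobian $d\mathcal D(\xi)$ is tridiagonal with positive entries next to the diagonal, so its spectrum is real. By homogeneity, $\xi$ is an eigenvector with eigenvalue $-(n-1)\lambda$. By the Perron--Frobenius theorem this eigenvalue is simple and is the largest. The linearisation of $\mathcal D^\top$ at $\xi$ is the map induced by $d\mathcal D(\xi)+\lambda$ on $\R^{N-1}/\R\xi$, so its eigenvalues are negative. Thus $\xi$ has a local strict Lyapunov function, and a small sublevel set of this function serves as $U$. For $N=2$ we simply take $U=\{1\}$.
\end{proof}

\section{Chains of Spheres}
\label{Sec3}
A \textit{chain} is a smooth embedded hypersurface of revolution $\Omega=\partial D$, diffeomorphic to $S^n$ and with $|D|=N\beta$, such that $r(s)$ has exactly $2N-1$ critical points between the two poles, each of them nondegenerate and with $\sigma=1$. The $N-1$ local minima are the \textit{necks}. In their order along the profile, they have radii $\tau_i$ and heights $z_i$, and they cut $\Omega$ into \textit{beads} $\Omega^1,\ldots,\Omega^N$. We set
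\[
\tau_0=\tau_N=0,\qquad\tau=\max_i\tau_i,\qquad m_i=\tau_i^{n-1},\qquad m=\tau^{n-1},\qquad\Lambda=\log(1/\tau).
\]
Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. If $z_\pm$ are the heights of the poles, the local length scale is
\[
\varrho=\left(r^2+\chi(z-z_-)^2+\chi(z-z_+)^2\right)^{1/2}.
\]
For $K\geq1$ let $\NK$ be the set of chains such that
\begin{equation}
\|V\|\leq Km,\qquad\tau\leq K\min_{0<i<N}\tau_i,\qquad|h-n|\leq1,\qquad\varrho^{l+1}|\nabla^lA|\leq K\quad(l=0,1,2).
\label{Class}
\end{equation}

\textit{All statements about $\NK$ assume that $\tau$ is small in terms of $n$, $N$ and $K$.} The constants $C,c>0$, and those in $O(\cdot)$, may depend on $n$, $N$ and $K$. The symbol $o(\cdot)$ refers to the limit $\tau\to0$ and is uniform on $\NK$. A constant is called \textit{universal} if it depends only on $n$ and $N$.

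\begin{lemma}
Let $\Omega\in\NK$, $R=n/h$, $r_0=1/10$ and $\sigma_i=(\tau_i/r)^{n-1}$.
\begin{enumerate}
\item[(a)] We have $\varrho|V|\leq C\tau^{1/2}$ and $\varrho^2|\nabla V|\leq C\tau^{1/4}$.
\item[(b)] The component $Z_i$ of $\Omega\cap\{r\leq r_0\}$ containing the $i^{th}$ neck consists of two graphs over $\tau_i\leq r\leq r_0$. On them
\begin{equation}
\sigma=\sigma_i+\frac rR+O(r\sigma_i),\qquad 1-\sigma^2=(1-\sigma_i^2)\left(1+O(r+\tau^{1/2})\right),
\label{Neck}
\end{equation}
and $\sigma\leq1/2$ where $r\geq4\tau_i$.
\item[(c)] The components containing the poles are graphs over $r\leq r_0$, on which $|\sigma-r/R|\leq C\min\{\tau^{1/2}r,\,mr^{1-n}\}$.
\item[(d)] The rest of $\Omega^j$ is within $O(m)$, in $C^1$, of the part $\{r\geq r_0\}$ of a sphere $S_j$ of radius $R$ centred on the axis.
\end{enumerate}
\label{Shape}
\end{lemma}

\begin{proof}
The critical points divide the profile into $2N$ arcs on which $r$ is monotone. Within arc length $1/2$ of a pole we have $\varrho\geq1$, and hence $|\alpha_s|\leq K$. By monotonicity, $r\geq c$ on the remainder of the two end arcs. So $\varrho\geq c$ on the end arcs, and $\varrho\geq c\tau$ everywhere.

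Fix a point and let $\vartheta=\min\{1,\varrho|V|\}$ there. By (\ref{Class}), the intrinsic ball of radius $c\vartheta\varrho$ about the point has area at least $c(\vartheta\varrho)^n$, and $|V|\geq\vartheta/(2\varrho)$ on it. Therefore $\vartheta^{n+2}\leq Cm^2\varrho^{2-n}\leq C\tau^n$. This proves the first part of (a). The second follows by interpolation with $\varrho^3|\nabla^2V|\leq C$.

On an arc that ends at the $i^{th}$ neck we can use $r$ as the parameter, and (\ref{Rot}) gives
\begin{equation}
\sigma-\sigma_i=r^{1-n}\int_{\tau_i}^rH\rho^{n-1}d\rho=\frac{r^n-\tau_i^n}{Rr^{n-1}}-r^{1-n}\int_{\tau_i}^rV\rho^{n-1}d\rho.
\label{Flux}
\end{equation}
Since $|dr|\leq ds$, the last integral is $O(mr^{n/2})$ by the Cauchy--Schwarz inequality. This gives the first formula in (\ref{Neck}). By (a), the middle expression in (\ref{Flux}) is bounded by $C(r+\tau^{1/2})(1-\tau_i/r)$, which gives the second. Thus $0<\sigma<1$ for $\tau_i<r\leq4\tau_i$. For $4\tau_i\leq r\leq r_0$ we have $|\sigma|\leq\frac14+\frac3{20}+o(1)$. The arc only ends when $\sigma=1$, so it reaches $r=r_0$, and (b) follows. Part (c) follows from (\ref{Flux}) with $\tau_i$ replaced by $0$, using in turn the supremum and the $L^2$ norm of $V$.

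At the first point of $\Omega^j$ with $r=r_0$ we now have $\sigma=r_0/R+O(m)$. The profile solves $\alpha_s=(n-1)\sigma/r-h+V$, and circles of radius $R$ centred on the axis solve the same equation with $V=0$. On intervals of bounded length where $r\geq r_0/2$ we have $\int|V|\,ds\leq Cm$. By Gronwall's inequality the profile follows such a circle, up to $O(m)$ in $C^1$, until $r=r_0$ again. On the way $\alpha_s=-1/R+o(1)$, so exactly one critical point is passed. This proves (d).
\end{proof}

Since $\min\{r,\sigma_i\}\leq\tau^{1/2}$, the lemma shows that $\sigma\geq r/(2R)$ on all of $\Omega$. So $z$ increases along the profile, and the planes $z=z_i$ cut $D$ into pieces $D^1,\ldots,D^N$. Let $p_j\bm e$ be the centre of mass of $D^j$ and let $B^j$ be the unit ball with this centre. Define
\[
\bm x_j=\bm x-p_j\bm e,\qquad u_j=|D^j|-\beta,\qquad g_i=\tfrac12(p_{i+1}-p_i)-1.
\]
Thus $\sum u_j=0$, and $2g_i$ is the gap between $B^i$ and $B^{i+1}$. The gap is related to the neck radius through the function
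\[
\gamma(\theta)=\ell_n\theta\quad(n\geq3),\qquad\gamma(\theta)=\theta\log(1/\theta)\quad(n=2).
\]
Note that $m=o(\gamma(\tau))$ in both cases.

\begin{lemma}
If $\Omega\in\NK$ then
\[
h=n+O(m),\qquad|D^j\triangle B^j|=O(m),\qquad g_i=(1+o(1))\gamma(\tau_i).
\]
On $\Omega^j$ we have $|\bm x_j|=1+o(1)$. The difference $|\bm x_j-\bm\nu|$ is $O(\sigma_i)$ on $\Omega^j\cap Z_i$ and $O(\tau^{1/2})$ on the rest of $\Omega^j$, and $\int_{\Omega^j}|\bm x_j-\bm\nu|^2\dmu=o(m)$.
\label{Gap}
\end{lemma}

\begin{proof}
Let $z=f(r)$ be one of the two graphs in $\Omega^j\cap\{r\leq r_0\}$, and let $z=f_0(r)$ be the corresponding cap of $S_j$. Their slopes are, up to a common sign, $\phi(\sigma)$ and $\phi(r/R)$, where $\phi(\sigma)=\sigma/\sqrt{1-\sigma^2}$. Also $f(r_0)-f_0(r_0)=O(m)$. Next to a neck, for $r\geq4\tau_i$, Lemma \ref{Shape} therefore gives
\[
|f'-f_0'|+|f-f_0|\leq Cmr^{1-n},\qquad|f-f_0|\leq C\tau\Lambda.
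\]
The part $r\leq4\tau_i$ has height $O(\tau)$ and area $O(\tau^n)$. Next to a pole, $|f'-f_0'|+|f-f_0|\leq C\min\{\tau^{1/2},mr^{1-n}\}$.

Integrating against $r^{n-1}dr$ shows that $D^j$ differs from the ball bounded by $S_j$ by a set of volume $O(m)$. As $|D|=N\beta$, we get $R=1+O(m)$, and the centre of $S_j$ is at height $p_j+O(m)$. The claims on $h$ and $D^j$ and the pointwise claims on $\bm x_j$ follow. The integral of $|\bm x_j-\bm\nu|^2$ is $O(\tau^n\Lambda)$ next to a neck, $O(\tau^{1/2}m)$ next to a pole and $O(m^2)$ elsewhere.

Finally, by (\ref{Neck}), $\phi(\sigma)=(1+o(1))\phi(\sigma_i)$ for $r\leq4\tau_i$, and $\phi(\sigma)=\phi(\sigma_i)+\phi(r/R)+O(r\sigma_i)$ for $r\geq4\tau_i$. The integral of $r\sigma_i$ over $[\tau_i,r_0]$ is $o(\gamma(\tau))$. Hence both $p_{i+1}-1-z_i$ and $z_i-p_i-1$ equal
\[
\int_{\tau_i}^{r_0}\phi(\sigma_i)\,dr+o(\gamma(\tau))=(1+o(1))\gamma(\tau_i).\qedhere
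\]
\end{proof}

We record two consequences. Outside the sets $Z_i$ the principal curvatures are $1+o(1)$, and on $Z_i$ we have $\varrho=r$. So (\ref{Rot}) and Lemma \ref{Shape}(a) give
\begin{equation}
\varrho\leq2,\qquad\varrho|A|\leq C_0\quad\text{with $C_0$ universal.}
\label{Curv}
\end{equation}
Also, a smooth limit of chains in $\NK$, with $\tau$ small but bounded away from zero, is again a chain. Indeed, it is embedded because $\sigma\geq r/(2R)$. The critical points stay nondegenerate, and no new ones appear, because of (\ref{Neck}) and because $\alpha_s$ is large at the necks and close to $-1$ outside the $Z_i$.

Next we introduce the directions in which $L$ fails to be stable. They correspond to the opening of a neck, the translation of a bead and the inflation of a bead. Let $e_i=\tau_i^{-n/2}\psi(r/\tau_i)\chi(r/r_0)$ on $Z_i$, extended by zero, and put
\[
a_i(f)=\int_\Omega fe_i\dmu,\qquad b_j(f)=\int_{\Omega^j}f\nu_z\dmu,\qquad d_j(f)=\int_{\Omega^j}f\dmu.
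\]
When $f=V$ we omit the argument. The numbers $b_j$ and $d_j$ are determined by the geometry.

\begin{lemma}
If $\Omega\in\NK$ then $b_j=\omega(m_j-m_{j-1})+o(m)$ and $|d_j-nu_j|\leq3\omega m$.
\label{Balance}
\end{lemma}

\begin{proof}
By (\ref{Rot}), $(r^{n-1}\sigma-hr^n/n)_s=V\nu_zr^{n-1}$. Integrating over a bead gives the first claim.

The flat discs in $\partial D^j$ have area $O(\tau^n)$. Lemma \ref{Gap} and the divergence theorem in $D^j$ give
\[
|\Omega^j|=\int_{\Omega^j}\frac{\langle\bm x_j,\bm\nu\rangle}{|\bm x_j|}\dmu+o(m)=\int_{D^j}\frac{n}{|\bm x_j|}+o(m)=(n+1)\beta+nu_j+o(m).
\]
In the last step we used that $|\bm x_j|=1+o(1)$ on $D^j\triangle B^j$. On the other hand, the divergence theorem on $\Omega^j$ gives
\begin{align*}
n|\Omega^j|&=\int_{\Omega^j}(h-V)\langle\bm x_j,\bm\nu\rangle\dmu+\omega(m_{j-1}+m_j)+o(m)\\
&=(n+1)h(\beta+u_j)-d_j+\omega(m_{j-1}+m_j)+o(m).
\end{align*}
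Since $h-n$ and $u_j$ are $O(m)$, the two identities combine to
\[
d_j-nu_j=(n+1)\beta(h-n)+\omega(m_{j-1}+m_j)+o(m).
\]
The left sides sum to zero over $j$, so $-2\omega m-o(m)\leq(n+1)\beta(h-n)\leq o(m)$. The second claim follows.
\end{proof}

Let $Z_i'=Z_i\cap\{r\leq\tau^{1/2}\}$ and let $\Omega'$ be the closure of $\Omega\setminus\bigcup Z_i'$. For a rotationally symmetric function $f$, integration along the profile from the band $r_0/2\leq r\leq r_0$, together with $\int_{Z_i}ds/r\leq C\Lambda$, gives
\begin{equation}
f^2\leq C\Lambda r^{2-n}\|f\|_{H^1}^2\quad\text{on }Z_i.
\label{Sob}
\end{equation}
At points of $Z_i\cap\Omega'$ the norm may be taken over $\Omega'$ only. Consequently
\begin{equation}
\int_{Z_i'}f^2\dmu+\int_{Z_i}V^2f^2\dmu+\int_{Z_i\cap\Omega'}\frac{\sigma_i^2}{r^2}f^2\dmu\leq C\tau\Lambda\|f\|_{H^1}^2,\qquad
\int_{Z_i'}\frac{\sigma_i^2}{r^2}f^2\dmu\leq C\Lambda\|f\|_{H^1}^2.
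\label{Small}
\end{equation}

\begin{lemma}
There are universal constants $\Theta,c_0>0$ such that, for $\Omega\in\NK$ and every smooth rotationally symmetric $f$,
\[
q(f)+\Theta\sum_i\frac{a_i(f)^2}{\tau_i^2}+\Theta\sum_j\left(b_j(f)^2+d_j(f)^2\right)\geq c_0\|f\|^2+\frac c\Lambda\|f\|_{H^1}^2.
\]
\label{Coercive}
\end{lemma}

\begin{proof}
Normalise so that $\|f\|_{H^1}=1$. We estimate the beads and the necks separately.

\textit{The beads.} By Lemma \ref{Gap}, radial projection from $p_j\bm e$ maps $\Omega'\cap\Omega^j$, with distortion $1+o(1)$, onto a unit sphere minus one or two polar caps of radius $O(\tau^{1/2})$. Transfer $f$ to the sphere and extend it by constants over the caps. By (\ref{Sob}) this adds $O(\tau\Lambda)$ to the square of its $L^2$ norm. The Laplacian on $S^n$ has eigenvalues $0,n,2n+2,\ldots$, and the only rotationally symmetric first harmonics are the multiples of $\nu_z$. So the extended function satisfies
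\[
\int_{S^n}\left(|\nabla f|^2-(n+1)f^2\right)+\Theta'\Big(\int_{S^n}f\Big)^2+\Theta'\Big(\int_{S^n}f\nu_z\Big)^2\geq3c_0\|f\|_{H^1(S^n)}^2
\]
with universal $\Theta'$ and $c_0$. The two moments differ from $d_j(f)$ and $b_j(f)$ by $o(1)\|f\|_{H^1(\Omega')}+O(\sqrt{\tau\Lambda})$. By (\ref{Rot}) and (\ref{Neck}), $|A|^2\leq n+1+C(V^2+\sigma_i^2/r^2)$ on $Z_i$, and $|A|^2\leq n+1$ elsewhere. Using (\ref{Small}) we obtain
\begin{equation}
q_{\Omega'}(f)+2\Theta'\sum_j\left(b_j(f)^2+d_j(f)^2\right)\geq2c_0\|f\|_{H^1(\Omega')}^2-C\tau\Lambda.
\label{Outer}
\end{equation}

\textit{The necks.} Dilate $Z_i'$ by $1/\tau_i$, and identify it with $\mathcal C_S=\mathcal C\cap\{r\leq S\}$, $S=\tau^{1/2}/\tau_i$, by moving each of its two graphs vertically. By (\ref{Neck}) the metrics agree up to a factor $1+O(\tau^{1/2})$. Let $\tilde f$ be the function $\tau_i^{n/2-1}f$, transferred to $\mathcal C_S$. Then $\tilde f^2\leq C\Lambda$ by (\ref{Sob}). On $Z_i'$ we have $|A|\leq\sqrt{n(n-1)}\,\sigma_i/r+C(1+|V|)$, and so
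\[
|A|^2\leq(1+\tau^{1/2})\,n(n-1)\frac{\sigma_i^2}{r^2}+C\tau^{-1/2}(1+V^2).
\]
With (\ref{Small}) and the decay of $\psi$, this gives
\begin{equation}
q_{Z_i'}(f)\geq q_{\mathcal C_S}(\tilde f)-C\tau^{1/2}\Lambda,\qquad\int_{\mathcal C_S}\tilde f\psi\dmu=\frac{a_i(f)}{\tau_i}+O(\sqrt{\tau\Lambda}).
\label{Transfer}
\end{equation}

Write $\tilde f=f_0+k\psi$, where the constant $k$ is chosen so that $f_0$ vanishes at the waist. Integration by parts, using $L\psi=\lambda_0\psi$, gives
\[
q_{\mathcal C_S}(\tilde f)=q_{\mathcal C_S}(f_0)+\lambda_0k^2-2\lambda_0k\int_{\mathcal C_S}\tilde f\psi\dmu+O(\Lambda e^{-cS}).
\]
Setting $Q_i=q_{\mathcal C_S}(f_0)+\frac12\lambda_0k^2$, we deduce from (\ref{Transfer}) that
\begin{equation}
q_{Z_i'}(f)+4\lambda_0\frac{a_i(f)^2}{\tau_i^2}\geq Q_i-C\tau^{1/2}\Lambda.
\label{Inner}
\end{equation}

On each half of the catenoid, $w=|\nu_z|=(1-r^{2-2n})^{1/2}$ is a positive Jacobi field that increases with $r$. The quotient $\varphi=f_0/w$ is bounded, and
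\[
q_{\mathcal C_S}(f_0)=\int_{\mathcal C_S}w^2|\nabla\varphi|^2\dmu+\int_{\partial\mathcal C_S}\varphi^2w|\nabla w|\geq\int_{\mathcal C_S}w^2|\nabla\varphi|^2\dmu.
\]
In particular both terms of $Q_i$ are nonnegative. Integrating $\varphi_s$ inwards from the boundary, and using that $w$ is increasing, we find
\[
\sup|f_0|\leq\max_{\partial\mathcal C_S}|f_0|+\int w|\varphi_s|\,ds\leq\max_{\partial\mathcal C_S}|f_0|+C\sqrt{\Lambda Q_i}.
\]
On $\partial\mathcal C_S$ we have $\tilde f^2\leq C\Lambda\|f\|_{H^1(\Omega')}^2$ by (\ref{Sob}). Moreover $\int|\nabla f_0|^2\leq q_{\mathcal C_S}(f_0)+C\sup f_0^2$, because $|A|^2$ is integrable on $\mathcal C$. Therefore
\[
\int_{Z_i'}|\nabla f|^2\dmu\leq C\Lambda\left(Q_i+\|f\|_{H^1(\Omega')}^2\right).
\]
In view of (\ref{Small}) and the normalisation of $f$, this implies $\sum Q_i+c_0\|f\|_{H^1(\Omega')}^2\geq c/\Lambda$. Also $\|f\|^2_{H^1(\Omega')}\geq\|f\|^2-C\tau\Lambda$. Adding (\ref{Outer}) and (\ref{Inner}) now proves the lemma, since $\tau^{1/2}\Lambda=o(1/\Lambda)$.
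\end{proof}

\section{Motion around Chains of Spheres}
\label{Sec4}
We first show that the derivative bounds in (\ref{Class}) take care of themselves. The argument is a weighted form of the estimates in \cite{Huisken,EH}.

\begin{lemma}
Suppose that a solution of (\ref{Flow}) lies in $\NK$ for $t\in[0,T)$, and let $P_l=\varrho^{2l+2}|\nabla^lA|^2$. Then $P_l$ is bounded on $[0,T)$ in terms of $n$, $N$, $l$ and the initial suprema of $P_1,\ldots,P_l$ only.
\label{Shi}
\end{lemma}

\begin{proof}
The case $l=0$ is (\ref{Curv}). The poles move with speed $o(1)$, so $|\nabla\varrho|$ and $\varrho|(\partial_t-\Delta)\varrho|$ have universal bounds. The Weingarten map satisfies $(\partial_t-\Delta)A=|A|^2A-hA^2$. Differentiating this equation shows that $(\partial_t-\Delta)|\nabla^lA|^2+2|\nabla^{l+1}A|^2$ is bounded by a multiple, depending on $n$ and $l$, of
\[
|\nabla^lA|\Big(\sum_{i+j+k=l}|\nabla^iA||\nabla^jA||\nabla^kA|+h\sum_{i+j=l}|\nabla^iA||\nabla^jA|\Big).
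\]
Suppose that $P_0,\ldots,P_{l-1}$ are bounded as claimed. Young's inequality then gives
\[
\varrho^2(\partial_t-\Delta)P_k\leq-P_{k+1}+B(1+P_k),\qquad k=l-1,\ l,
\]
with $B$ depending only on the stated quantities. So $P=P_l+(B+1)P_{l-1}$ satisfies $\varrho^2(\partial_t-\Delta)P\leq B'-P$ for a constant $B'$ of the same kind, and the maximum principle applies.
\end{proof}

The neck radii could in principle change very quickly, so we measure the size of a chain by the vector of gaps $g=(g_i)$. Define a small number $\theta$, together with $M$ and $\eta$, by
\[
\gamma(\theta)=|g|,\qquad M=\theta^{n-1},\qquad\eta=g/|g|.
\]
As $\theta\to0$ we have $\gamma(k\theta)/\gamma(\theta)\to k$, locally uniformly in $k>0$. Lemma \ref{Gap} therefore gives
\begin{equation}
\tau_i=(\eta_i+o(1))\theta,\qquad (2\sqrt N)^{1-n}M\leq m\leq2M.
\label{Theta}
\end{equation}
Write $a=(a_i)$ and $u=(u_j)$, and put
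\[
K_1=8\omega\sqrt N,\qquad J=\|V\|^2-\frac{2\Theta}{\lambda_0}|a|^2.
\]

\begin{lemma}
At any time at which a solution of (\ref{Flow}) lies in $\NK$,
\begin{align}
\dot g&=\frac{\omega M}{2\beta}\left(\mathcal D(\eta)+o(1)\right),\qquad\dot M=o(M),\label{gdot}\\
|\dot u-nu|&\leq K_1M,\label{udot}\\
\dot a_i&=\tau_i^{-2}\left(\lambda_0a_i+o(M)\right),\label{adot}\\
\dot J&\leq-2c_0\|V\|^2+2\Theta\sum_j(b_j^2+d_j^2).\label{Jdot}
\end{align}
\label{Motion}
\end{lemma}

\begin{proof}
The necks are nondegenerate zeros of $\nu_z$, so they depend smoothly on time. At a neck $\alpha_s\geq c/\tau$. By (\ref{Evol}) and Lemma \ref{Shape}(a), evaluated there,
\[
\dot\tau_i=V=O(\tau^{-1/2}),\qquad|\dot z_i|=|\nabla V|/\alpha_s=O(\tau^{-3/4}).
\]
The motion of the flat discs in $\partial D^j$ therefore contributes $O(\tau^{n-3/4})=o(m)$ to the derivatives of the volume and the first moment of $D^j$. With Lemma \ref{Gap} we get
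\begin{equation}
\dot u_j=d_j+o(m),\qquad|D^j|\,\dot p_j=\int_{\Omega^j}V(z-p_j)\dmu+o(m)=b_j+o(m).
\label{pdot}
\end{equation}
Lemma \ref{Balance} and (\ref{Theta}) now give (\ref{udot}) and the formula for $\dot g$. Since $\theta\gamma'(\theta)=(1+o(1))\gamma(\theta)$, we also have $|\dot M|/M\leq CM/\gamma(\theta)=o(1)$.

Next, by (\ref{Evol}),
\[
\dot a_i-\frac{\lambda_0}{\tau_i^2}a_i=\int VE_i\dmu+\dot h\int e_i\dmu,\qquad E_i=Le_i-\frac{\lambda_0}{\tau_i^2}e_i+\partial_te_i+HVe_i.
\]
The function $\psi(r/\tau_i)$ is an eigenfunction, with eigenvalue $\lambda_0/\tau_i^2$, of the operator (\ref{LRad}) with $H=0$ and $\sigma=\sigma_i$. On $Z_i$ we have $|\sigma-\sigma_i|+r|H|\leq C(r+\tau^{1/2})$ and $|\partial_tr|+|\dot\tau_i|\leq C\tau^{-1/2}$. The terms coming from the cut-off are exponentially small. Lemma \ref{Cat} thus gives
\[
|E_i|\leq C\tau^{-(n+3)/2}e^{-cr/\tau}\quad\text{on }Z_i.
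\]
Furthermore $|A|^2+|HV|\leq C\varrho^{-2}$ and $\int\varrho^{-4}\dmu\leq C\tau^{-2}$, so
\begin{equation}
|\dot h|\leq C\tau^{-1}\|V\|.
\label{hdot}
\end{equation}
We have $\int_{Z_i}e^{-cr/\tau}\dmu\leq C\tau^n$, and in particular $\int e_i\dmu\leq C\tau^{n/2}$. Estimating $\int VE_i\dmu$ either by the Cauchy--Schwarz inequality or by (\ref{Sob}), we obtain
\[
\Big|\dot a_i-\frac{\lambda_0}{\tau_i^2}a_i\Big|\leq C\min\left\{\tau^{-3/2}\|V\|,\ \tau^{-1/2}\Lambda^{1/2}\|V\|_{H^1}\right\}.
\]
The first bound proves (\ref{adot}). The second gives
\begin{equation}
\frac d{dt}a_i^2\geq\frac{\lambda_0}{\tau_i^2}a_i^2-C\tau\Lambda\|V\|_{H^1}^2.
\label{asq}
\end{equation}

Finally, $\frac d{dt}\|V\|^2=-2q(V)+\int HV^3\dmu$ by (\ref{Evol}). Outside the $Z_i$ we have $V^2\leq C\tau$, so (\ref{Small}) gives $\int V^4\dmu\leq C\tau\Lambda\|V\|_{H^1}^2$. Hence
\[
\Big|\int HV^3\dmu\Big|\leq h\|V\|\Big(\int V^4\dmu\Big)^{1/2}+\int V^4\dmu\leq C\sqrt{\tau\Lambda}\,\|V\|_{H^1}^2.
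\]
Together with (\ref{asq}) this shows
\[
\dot J\leq-2\Big(q(V)+\Theta\sum_i\frac{a_i^2}{\tau_i^2}\Big)+C\sqrt{\tau\Lambda}\,\|V\|_{H^1}^2,
\]
and (\ref{Jdot}) follows from Lemma \ref{Coercive}.
\end{proof}

The unstable variables $a$ and $u$ are collected in
\[
Y=\Big(\frac aM,\frac u{K_1M}\Big)\in\mathbb E:=\R^{N-1}\times\Big\{u\in\R^N:\sum u_j=0\Big\}.
\]
We give $\mathbb E$ the norm $|(\hat a,\hat u)|_{\mathbb E}=\max\{|\hat a|,|\hat u|\}$, and let $\mathcal B$ be its closed ball of radius $2$.

\begin{lemma}
There is a universal $K_0$ such that, for all small $\varepsilon>0$, there are chains $\Omega_0^y\in\mathcal N(K_0)$ depending continuously in $C^\infty$ on $y\in\mathcal B$, with
\[
\tau_i=\varepsilon\xi_i,\qquad\theta=(1+o(1))\varepsilon,\qquad\eta=\xi+o(1),\qquad Y=y+o(1)
\]
uniformly in $y$ as $\varepsilon\to0$.
\label{Data}
\end{lemma}

\begin{proof}
All constants in this proof are universal. Let $y=(\hat a,\hat u)$ and $\tau_i=\varepsilon\xi_i$. Choose an even $\zeta\in C_c^\infty(-1,1)$ with $\int_{\mathcal C}\zeta(s)\psi\dmu=1$, where $s$ is the arc length from the waist. For each $i$ solve the profile equation in (\ref{Rot}) with $r(0)=\tau_i$, $\alpha(0)=0$ and
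\[
H(s)=n-\hat a_i\,\varepsilon^{n-1}\tau_i^{-n/2}\zeta(s/\tau_i).
\]
After dilation by $1/\tau_i$ this mean curvature is $O(\varepsilon)$ with all its derivatives. So the part $|s|\leq\tau_i$ is smoothly close to a piece of $\mathcal C$. Beyond it $H=n$, and therefore $\sigma=r+m_i'r^{1-n}$ with a constant $m_i'=(1+o(1))m_i$. This is a convex function of $r$, so it stays bounded away from $1$ up to $r=1/2$.

Over $1/4\leq r\leq1/2$, each of the two ends is a graph within $O(\varepsilon^{n-1})$, in every $C^l$, of a unit sphere centred on the axis. Interpolate between the end and this sphere with a fixed cut-off function. Translate the $N-1$ necks along the axis so that consecutive ones share a sphere. This gives an embedded closed hypersurface. As in the proof of Lemma \ref{Gap}, its beads enclose volumes $\beta+O(\varepsilon^{n-1})$.

Now move the $j^{th}$ sphere normally by a multiple of a fixed nonnegative, rotationally symmetric bump function supported in $\{r>3/4\}$. There is a unique small multiple for which $|D^j|=\beta+K_1\varepsilon^{n-1}\hat u_j$. It is $O(\varepsilon^{n-1})$ and depends continuously on $y$.

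The result is a chain with $\|H-n\|=O(\varepsilon^{n-1})$. So $\|V\|$ and $h-n$ are $O(\varepsilon^{n-1})$. The curvature bounds in (\ref{Class}) follow from the description of the neck and the formula for $\sigma$. The claims on $\theta$ and $\eta$ follow from Lemma \ref{Gap}. Lastly,
\[
a_i=(h-n)\int e_i\dmu+\int(n-H)e_i\dmu=(\hat a_i+o(1))\varepsilon^{n-1}.\qedhere
\]
\end{proof}

\begin{lemma}
There is a universal $K$ such that the following holds for small $\varepsilon$. Consider the flow of $\Omega_0^y$, and suppose that $|Y(0)|_{\mathbb E}\leq1$. As long as $|Y|_{\mathbb E}\leq1$ the solution does not become singular, lies in $\NK$ with strict inequalities in (\ref{Class}), and satisfies
\begin{equation}
\tau<2\varepsilon,\qquad\eta\in U,\qquad\frac d{dt}|g|\leq-\frac{\omega\lambda}{8\beta}M.
\label{Trap}
\end{equation}
If $|Y|_{\mathbb E}$ reaches the value $1$, then it exceeds $1$ immediately afterwards.
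\label{Boot}
\end{lemma}

\begin{proof}
Let $K>K_0$, to be fixed below, and let $\varepsilon$ be small in terms of $K$. Consider an interval starting at $t=0$ on which the solution lies in $\NK$, with $\tau\leq2\varepsilon$ and $|Y|_{\mathbb E}\leq1$.

In the time variable $\tilde t$ given by $d\tilde t/dt=\omega M/(2\beta|g|)$, equation (\ref{gdot}) becomes
\begin{equation}
\frac{d\eta}{d\tilde t}=\mathcal D^\top(\eta)+o(1),\qquad\frac d{d\tilde t}\log|g|=\langle\mathcal D(\eta),\eta\rangle+o(1).
\label{Reduced}
\end{equation}
By Lemma \ref{ODE}, $\eta$ stays in $U$ and the last inequality in (\ref{Trap}) holds. So $\theta$ decreases. By (\ref{Theta}), $\tau\leq\frac32\varepsilon$ and $\tau/\tau_i$ has a universal bound.

By Lemma \ref{Balance} and $|u|\leq K_1M$, the last term in (\ref{Jdot}) is at most $K_2M^2$ with $K_2$ universal. Since $J\leq\|V\|^2$ and $\dot M=o(M)$, we have
\[
\frac d{dt}\frac J{M^2}\leq-c_0\frac J{M^2}+K_2\qquad\text{whenever }J>0.
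\]
Initially $J\leq4K_0^2M^2$, so $J/M^2$ has a universal upper bound. As $|a|\leq M$, the same is true of $\|V\|/m$. Lemma \ref{Shi} gives universal bounds for $P_0$, $P_1$ and $P_2$, and $h-n=o(1)$. We now fix $K$ so large that all these bounds imply (\ref{Class}) with $K/2$ in place of $K$.

Since $\dot M=o(M)$, the neck radii stay bounded away from zero on bounded time intervals. So at a finite endpoint of the interval the solution has a smooth limit, by Lemma \ref{Shi}. This limit is a chain, by the remark after (\ref{Curv}). Being a chain is an open condition among hypersurfaces of revolution enclosing the given volume. The solution therefore continues in $\NK$, with $\tau<2\varepsilon$, for a further time. This proves the first assertion.

If $|a|=M$ then $\frac d{dt}(|a|/M)\geq\tau^{-2}(\lambda_0-o(1))>0$ by (\ref{adot}). If $|u|=K_1M$ then $\frac d{dt}\left(|u|/(K_1M)\right)\geq n-1-o(1)>0$ by (\ref{udot}). This proves the second assertion.
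\end{proof}

These lemmas give the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $\varepsilon$ so small that Lemma \ref{Boot} holds and $|Y(0)-y|_{\mathbb E}<1/2$ for all $y\in\mathcal B$. Let $T(y)\in[0,\infty]$ be the first time at which the flow of $\Omega_0^y$ has $|Y|_{\mathbb E}\geq1$. Suppose that $T(y)<\infty$ for every $y$. By Lemma \ref{Boot} and continuous dependence on the initial data, $T$ is continuous. Hence
\[
y\mapsto\frac{2\,Y(T(y))}{|Y(T(y))|_{\mathbb E}}
\]
is a continuous map $\mathcal B\to\partial\mathcal B$. On $\partial\mathcal B$ we have $T=0$, so the restriction of this map to $\partial\mathcal B$ is homotopic to the identity. This is impossible. Thus $T(y)=\infty$ for some $y$. By Lemma \ref{Boot} the corresponding solution exists for all time and consists of chains in $\NK$.

By (\ref{Trap}), $\theta\to0$ and
\begin{equation}
\int_t^\infty M\,dt'\leq C|g(t)|.
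\label{Tail}
\end{equation}
All the terms $o(1)$ above therefore tend to zero as $t\to\infty$. Since $|g|\to0$, the second equation in (\ref{Reduced}) shows that $\tilde t\to\infty$, and Lemma \ref{ODE} gives $\eta\to\xi$.

By (\ref{pdot}), $|\dot p_j|\leq CM$. So each $p_j$ has a limit, and consecutive limits differ by $2$. Part (a) now follows from Lemmas \ref{Shape}, \ref{Gap} and \ref{Shi}. The convergence of the dilated necks to $\mathcal C$ follows from (\ref{Neck}) and Lemma \ref{Shi}, and it implies $\max|A|\to\infty$.

From (\ref{gdot}) and $\mathcal D(\xi)=-\lambda\xi$ we get
\[
\gamma'(\theta)\,\dot\theta=-\Big(\frac{\omega\lambda}{2\beta}+o(1)\Big)\theta^{n-1}.
\]
For $n\geq3$ this says that $\frac d{dt}\theta^{2-n}\to(n-2)\omega\lambda/(2\beta\ell_n)$. For $n=2$ we have $\omega/\beta=3/2$, and (\ref{Profile}) is linear, with $\lambda=4\sin^2(\pi/2N)$. In that case $\frac d{dt}(\log\theta)^2\to6\sin^2(\pi/2N)$. Integrating and using (\ref{Theta}) proves (b).

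It remains to bound $H$. Fix $t\geq1$ and a point of $\Omega_t$, and let $\varrho$ be the local scale there. By Lemma \ref{Shi}, the backward parabolic neighbourhood of radius $c\varrho$ has uniformly bounded geometry after rescaling by $1/\varrho$. On it $V$ solves the linear equation in (\ref{Evol}), and $\tau$ changes by a bounded factor because $\dot M=o(M)$. The interior $L^2$ to $L^\infty$ estimate for linear parabolic equations, together with (\ref{hdot}), gives
\[
|V|\leq C\varrho^{-n/2}m+C\varrho^2\tau^{-1}m\leq C\tau^{(n-2)/2}.
\]
Since $h=n+O(m)$ and $\tau\leq K\tau_1$, this proves (c).
\end{proof}

\begin{corollary}
For all $n\geq2$ and $N\geq2$ there is a bounded smooth domain $D_0\subset\R^{n+1}$ whose volume preserving flat flow $D_t$ is unique and converges in $L^1$ to a union $D_\infty$ of $N$ unit balls, but not exponentially fast. More precisely, for large $t$,
\begin{align*}
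c\,t^{-\frac1{n-2}}\leq|D_t\triangle D_\infty|&\leq C\,t^{-\frac1{n-2}}&&\text{if }n\geq3,\\
|D_t\triangle D_\infty|&=\exp\left(-\left(\sin\frac\pi{2N}+o(1)\right)\sqrt{6t}\right)&&\text{if }n=2.
\end{align*}
\label{Flat}
\end{corollary}

\begin{proof}
Julin and Niinikoski \cite{JN2} proved that every flat flow starting from a bounded set with $C^{1,1}$ boundary agrees with the classical solution for as long as the latter exists. So we may take the solution of Theorem \ref{Main}. The quantity $\max_j|p_j(t)-p_j(\infty)|$ is at most $C|g|$ by (\ref{Tail}), and it is at least $c|g|$ by the definition of $g$. Hence the volume of $(\bigcup B^j)\triangle D_\infty$ is comparable to $|g|=\gamma(\theta)$. By Lemma \ref{Gap}, $D_t$ differs from $\bigcup B^j$ by a set of volume $O(m)=o(\gamma(\theta))$. The rates now follow from Theorem \ref{Main}(b).
\end{proof}

\end{document}
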